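# Differential graded division rings and local fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the differential graded algebras over $\mathbb Z$ with homology $\mathbb F_p[x]$, $|x|>0$, settling the problem left open by Dwyer, Greenlees and Iyengar. In each even degree, their homotopy category is equivalent to the category of complete discrete valuation rings with residue field $\mathbb F_p$. In odd degrees they correspond to certain arithmetic surface singularities, or, for odd $p$, to ramified quadratic extensions of local fields. More generally, we classify all DGAs whose homology is a graded division ring with finite homogeneous components. Those of a given even period correspond to division algebras over local fields.

## 1. Introduction

A DGA is a homologically graded differential graded algebra over $\mathbb Z$. The ring $\mathbb F_p[x]$ is the free associative algebra on $x$, also when $|x|$ is odd. Local fields are nonarchimedean.

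### Previous results

Dwyer, Greenlees and Iyengar [DGI] proved that DGAs whose homology is an exterior algebra over $\mathbb F_p$ on a class of degree $-1$ correspond to complete discrete valuation rings with residue field $\mathbb F_p$. For a class of nonnegative degree there are at most two such DGAs [DS2, DGI]. They left open all degrees $-m-1$ with $m\ge1$, and showed that this problem is equivalent to classifying DGAs with homology $\mathbb F_p[x]$, $|x|=m$ [DGI, Prop. 6.1].

For $m=1$, a non-formal example comes from the stable module category of $\mathbb Z/p^2$ [Sc, DS3]. The best general results are those of Bayındır and Land [BL], extending [B]:

- For each even $m$ there is an infinite sequence of distinct examples, and exactly one example has non-formal $m$-th Postnikov section.
- For $m\ge 2p-2$, every example is formal as a ring spectrum.

They ask whether their sequence gives all the non-formal examples.

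### New results

Let $\kappa$ be a finite field of characteristic $p$, and let $\sigma$ be an automorphism of order $n$ with fixed field $\kappa_0$. Write $\kappa[x;\sigma]$ for the skew polynomial ring with $x\lambda=\sigma(\lambda)x$, and $\mathbb W$ for Witt vectors.

**Theorem A.** *Let $|x|=m\geq 1$. Quasi-isomorphism classes of DGAs with homology $\kappa[x;\sigma]$, and likewise those with homology $\kappa[x^{\pm1};\sigma]$, are in bijection with isomorphism classes of the following objects.*

1. *If $mn$ is even: local fields $F$ with residue field $\kappa_0$.*
2. *If $mn$ and $p$ are odd: pairs $F\subset L$, where $F$ is such a field and $L/F$ is a ramified quadratic extension.*
3. *If $mn$ is odd and $p$ is arbitrary: pairs $(\Sigma,I)$ of a ring and an ideal of the form*
$$\Sigma=\mathbb W(\kappa_0)[[t,w]]/\big(w^2+t\,q(t)\,w+t\,E(t)\big),\qquad I=(t,w),$$
*where $q,E\in\mathbb W(\kappa_0)[[t]]$ and $E(0)=p$.*

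The bijections are explicit. For example, let $\kappa=\mathbb F_p$, $m=2k$ and $\mathcal O_F=\mathbb Z_p[[t]]/(E)$ with $E(0)=p$. The corresponding DGA consists of $2\times2$ matrices over $\mathbb Z_p[v][[x]]$, where $|v|=-2$. Its differential is the graded commutator with
$$\begin{pmatrix}0&-v\\ E(v^kx)&0\end{pmatrix}.$$

A *DG division ring* is a DGA with nonzero homology in which every nonzero homogeneous class is invertible. If its $H_0$ is finite, Wedderburn's theorem shows that its homology is either a finite field in degree $0$ or some $\kappa[x^{\pm1};\sigma]$. In the first case it is formal. In the second we call $|x|$ its *period*. Thus Theorem A classifies all DG division rings with finite $H_0$.

**Corollary.**

1. *DGAs with homology an exterior algebra over $\mathbb F_p$ on a class of degree $-m-1\le-2$ are classified by Theorem A with $\kappa=\mathbb F_p$. In particular, the theorem of [DGI] for degree $-1$ holds in every odd negative degree.*
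2. *For each even $m>0$, DG division rings with finite $H_0$ and period $m$ correspond bijectively to isomorphism classes of division rings $D$ that are finite-dimensional and central over a local field. Up to regrading, the nonnegative part of the homology is the associated graded ring of the maximal order of $D$.*
3. *The $\mathbb Z$-linear DG enhancements of the triangulated category of finite-dimensional $\mathbb Z/m$-graded $\mathbb F_p$-vector spaces are classified, up to quasi-equivalence, by Theorem A with $\kappa=\mathbb F_p$.*

In even degrees we also determine all morphisms.

**Theorem B.** *For each even $m>0$, the full subcategory of the homotopy category of DGAs on those with homology $\mathbb F_p[x]$, $|x|=m$, is equivalent to the category of complete discrete valuation rings with residue field $\mathbb F_p$ and local homomorphisms.*

So the Galois group of any finite totally ramified Galois extension of $\mathbb Q_p$ is the homotopy automorphism group of such a DGA. The formal DGA has homotopy automorphism group $\operatorname{Aut}\mathbb F_p[[t]]$. Theorem 10 gives a version over a general base, which covers homology $(\mathbb Z/N)[x]$.

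Finally, two DGAs are *topologically equivalent* if they are equivalent as ring spectra.

**Theorem C.** *Let $p$ be odd, and let $A$ have homology $\mathbb F_p[x]$, $|x|=m\ge1$. Let $F$ be its local field and $e=v_F(p)\le\infty$. Put $k=m/2$ for even $m$ and $k=m$ for odd $m$. If $ke\ge p-1$, then $A$ is topologically equivalent to the formal DGA. Otherwise, every DGA topologically equivalent to $A$ is quasi-isomorphic to $A$.*

For $p=2$ and $m\ge2$ there is a single topological equivalence class [BL]. We do not determine topological equivalence for $(p,m)=(2,1)$.

### Method

We present each DGA by a power series, its *potential*, and prove that quasi-isomorphism amounts to change of coordinates. Describing $A_\infty$-structures on two-cell complexes by power series goes back to Lazarev [La]. Our free models are a form of curved Koszul duality (compare [Tu]), and their generators $\theta_i$ parallel the cell structures of [BL]. Our Clifford models are endomorphism algebras of Koszul matrix factorizations, as in [Dy]. In characteristic zero, Efimov [Ef] recovers a potential from such an algebra. We need integral statements and prove them directly.

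## 2. Free models

### Notation

We treat two settings together.

- **(I)** $V=R$ is a commutative ring, $\sigma=1$, and $\pi$ is a nonzerodivisor in the Jacobson radical of $R$.
- **(II)** $V=\mathbb W(\kappa)$ for a finite field $\kappa$ with an automorphism $\sigma$, $R=V^\sigma$, and $\pi=p$.

Let $n$ be the order of $\sigma$. Put $\kappa=V/\pi$, $\kappa_0=R/\pi$ and $\mathrm N(b)=b\,\sigma(b)\cdots\sigma^{n-1}(b)$.

A *$V$-DGA* is a DG $R$-algebra $A$ with an $R$-algebra map $V\to A$, not necessarily central. Since $V\otimes_RV\cong V^n$, it is the direct sum of the subcomplexes
$$A^{(i)}=\{a: a\lambda=\sigma^i(\lambda)a\text{ for all }\lambda\in V\},\qquad i\in\mathbb Z/n .$$
In §§2–5, all DGA maps and identifications of homology are under $V$. Brackets denote graded commutators.

Fix $m\geq1$ and put $\ell=mn$. In the *even case* ($\ell$ even) put $\nu=1$. In the *odd case* ($\ell$ odd) put $\nu=2$ and $r=(\ell+1)/2$. In both cases put
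$$k=\nu\ell/2,\qquad z=x^n,\qquad y=z^\nu,$$
so that $|y|=2k$.

Let $u=u_1$ be a variable of degree $-2$. In the odd case, let $u_2$ be a variable of degree $-2r$. Put
$$P=R[u_1,\dots,u_\nu][[y]],\qquad t=u^ky.$$
Graded power series rings consist of finite sums of homogeneous series. Since $y$ is the only variable of positive degree, an element of degree $2kj\ge0$ is divisible by $y^j$, and an element of degree $0$ is constant modulo $y$.

A *potential* is an element of $P$ of degree $-2$ of the form
$$W=uE(t)\quad\text{(even case)},\qquad W=uE(t)+u^rq(t)\,y\,u_2+y\,u_2^2\quad\text{(odd case)},$$
with $E,q\in R[[t]]$ and $E(0)=\pi$. In the even case, terms involving $q$ or $u_2$ are always omitted.

### Solutions

A *solution for $W$* in a $V$-DGA $A$ is a pair
$$\theta=\sum_{i\ge1}\theta_iu^i\in A^{(0)}[[u]],\qquad X=\sum_{i\ge0}X_iu^i\in A^{(1)}[[u]],$$
of degrees $-1$ and $m$, such that
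$$d\theta+\theta^2=\mathsf E(X),\qquad dX+[\theta,X]=\mathsf Q(X). \tag{1}$$
Here
$$\mathsf E(X)=uE(u^kX^{\nu n}),\qquad \mathsf Q(X)=u^rq(u^kX^{2n})X^{n+1},$$
and $\mathsf Q=0$ in the even case. We write $D=d+[\theta,-]$.

Let $C(W)=V\otimes_RR\langle X_0,\theta_1,X_1,\theta_2,\dots\rangle$, with $\theta_i\lambda=\lambda\theta_i$ and $X_i\lambda=\sigma(\lambda)X_i$ for $\lambda\in V$. Give it the derivation $d$ defined by (1). We have $|\theta_i|=2i-1$ and $|X_i|=m+2i$. The differential of a generator involves only earlier generators, both in the displayed order and in order of degree.

**Lemma 1.** *We have $d^2=0$ and $H_*C(W)=\kappa[x;\sigma]$, with $x=[X_0]$. If $E=\pi$ and $q=0$, then $C(W)$ is formal.*

*Proof.* For any derivation $d$ of degree $-1$,
$$D(d\theta+\theta^2)=d^2\theta,\qquad D^2=d^2+[d\theta+\theta^2,-].$$
In the even case $DX=0$. In the odd case $D(X^2)=\mathsf QX-X\mathsf Q=0$. Since $\mathsf E$ and $\mathsf Q$ are series in $u$ and $X^\nu$, both are killed by $D$. Hence $d^2\theta=0$ and $d^2X=D\mathsf Q-[\mathsf E,X]=0$.

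As $V$ is free over $R$, it suffices to compute the homology of $R\langle\theta_i,X_i\rangle$. First suppose that $E=\pi$ and $q=0$. Let $K=\Lambda_R(\epsilon)$ with $d\epsilon=\pi$, and map to the graded tensor product $K\otimes R[x]$ by $\theta\mapsto u\epsilon$, $X\mapsto x$.

Filter the source increasingly by the sum of the subscripts, and the target by the power of $\epsilon$. Passing to associated graded objects replaces $\pi$ by $0$. The map then becomes the standard cobar resolution of the Koszul algebra $\Lambda(\epsilon)\otimes R[x]$, whose Koszul dual is $R[u]\otimes R[\xi]/(\xi^2)$. This is a quasi-isomorphism over every field [LV, Thm. 3.4.6], hence over $\mathbb Z$, and hence over $R$. So the source is quasi-isomorphic to $K\otimes R[x]\simeq\kappa_0[x]$. Tensoring these maps with $V$ gives the formality statement.

For general $W$, filter decreasingly by the number of letters $X_i$. This filtration is finite in each degree, and its associated graded is the case just treated. The spectral sequence collapses because the powers of $X_0$ are cycles. ∎

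The generators span projective $V$-bimodules, so $C(W)$ is a cofibrant $V$-DGA. Maps $C(W)\to A$ are exactly the solutions for $W$ in $A$.

**Lemma 2.** *Every $V$-DGA $A$ with homology $\kappa[x;\sigma]$ receives a quasi-isomorphism from some $C(W)$.*

*Proof.* Start with $E=\pi$, $q=0$ and a cycle $X_0\in A^{(1)}$ representing $x$. Suppose values of the generators preceding $\theta_i$ have been chosen compatibly with $d$.

The value $c$ of the polynomial $d\theta_i$ is a cycle of degree $2i-2$ in $A^{(0)}$. Now $dX_i$ is $-[\theta_i,X_0]$ plus a polynomial in earlier generators. So $d^2X_i=0$ shows that $[c,X_0]$ is a boundary. The class of $c$ is therefore zero or of the form $\bar\lambda y^j$, with $\lambda\in R$ and $i=1+kj$.

For $i=1$, $c=\pi$ is a boundary. For $i>1$, subtract $\lambda t^j$ from $E$. This preserves the earlier equations and makes $c$ a boundary. So we can choose $\theta_i$.

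The value $c'$ of $dX_i$ is now a cycle of degree $m-1+2i$ in $A^{(1)}$. Its class vanishes unless $2i-1=\ell j$ for some $j$. In that event $\ell$, $n$ and $j$ are odd, and the class is $\gamma z^jx$ with $\gamma\in\kappa$.

On the cokernel of $1+\sigma\colon\kappa\to\kappa$ we have $\sigma=-1$ and $\sigma^n=1$. Hence $2=0$ and $\sigma=1$ there, and $\gamma$ is congruent to its trace. So we may write $\gamma=\bar\lambda+\bar\mu+\sigma\bar\mu$ with $\lambda\in R$ and $\mu\in V$. Subtract $\lambda t^{(j-1)/2}$ from $q$, and add the cycle $\mu X_0^{nj}$ to $\theta_i$. This preserves the earlier equations and subtracts $(\lambda+\mu+\sigma\mu)X_0^{nj+1}$ from $c'$. So we can choose $X_i$.

In the limit we obtain a map $C(W)\to A$, which is a quasi-isomorphism by Lemma 1. ∎

### Homotopies

We use the usual path object for DGAs. Two maps $g,\tilde g\colon C(W)\to A$ are homotopic if and only if $g-\tilde g=dh+hd$ for a $V$-bimodule map $h$ of degree $1$ satisfying
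$$h(ab)=h(a)\tilde g(b)+(-1)^{|a|}g(a)h(b).$$
Given $g$, the values $h(\theta_i)\in A^{(0)}$ and $h(X_i)\in A^{(1)}$ can be chosen freely. They determine $\tilde g$ recursively by $\tilde g(c)=g(c)-dh(c)-h(dc)$ for each generator $c$. This gives the following principle.

**(H)** *Going through the generators in either order, we may change the value of a map on each generator by a boundary, without changing its earlier values. The final map is homotopic to the original one.*

## 3. Clifford models

Take a second copy of $P$, with its variables $u_i$ renamed $v_i$, and put $v=v_1$. Write $W(\mathbf v,y)=\sum v_iW_i$, where
$$W_1=E(v^ky),\qquad W_2=v^rq(v^ky)\,y+yv_2 .$$

Let $M=M(W)$ be the Clifford algebra over this copy of $P$ on generators $e_i,f_i$ for $1\le i\le\nu$, with
$$\Big(\sum\alpha_ie_i+\beta_if_i\Big)^2=\sum\alpha_i\beta_i,\qquad |e_1|=1,\quad |e_2|=\ell,\quad |f_i|=-|e_i|.$$
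Call elements of $P$ *scalars*, and $P$-linear combinations of the generators *vectors*. Squares and brackets of vectors are scalars.

The vector $\delta=\sum(W_if_i-v_ie_i)$ has degree $-1$ and square $-W$. So $d=[\delta,-]$ is a differential on $M$, with
$$de_i=W_i,\qquad df_i=-v_i .$$
Define a cycle $z\in M$ by $z=y$ in the even case, and by
$$z=e_2+v^{r-1}q(v^ky)\,y\,f_1+yf_2$$
in the odd case. In both cases $z^\nu=y$.

**Lemma 3.** *We have $H_*M=\kappa_0[z]$. Every class of odd degree is represented by a vector. A scalar that is a boundary is the boundary of a vector.*

*Proof.* Use the basis of ordered monomials in the $f_i$, in $e_1$ and, in the odd case, in $z$. It identifies the complex $M$ with the Koszul complex of the regular sequence $v_1,\dots,v_\nu,W_1$, tensored in the odd case with the free module on $1,z$. The quotient of $P$ by this sequence is $\kappa_0[y]$. All three statements follow. ∎

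To incorporate $\sigma$, form the cyclic algebra
$$\Gamma=\bigoplus_{i=0}^{n-1}V[y^{\pm1}]\chi^i,\qquad \chi\lambda=\sigma(\lambda)\chi,\quad \chi^n=y^{(1-n)/\nu},\quad|\chi|=m-\ell .$$
Let $B(W)=\Gamma\otimes_{R[y]}M(W)$, the graded tensor product. Since $\Gamma$ is flat over $R[y]$,
$$H_*B(W)=\kappa[x^{\pm1};\sigma],\qquad x=[\chi z].$$
The map $M(W)\to B(W)$ is injective, and it is injective on homology.

**Lemma 4.** *There is a map $\iota\colon C(W)\to B(W)$ inducing an isomorphism on $H_{\geq0}$. For $n=1$ it factors through a quasi-isomorphism $C(W)\to M(W)$.*

*Proof.* For series of vectors $\theta$ and $Z$, put $\Psi=\delta+\theta+u_2Z$. Then
$$\Psi^2+W(\mathbf v,y)=(d\theta+\theta^2)+u_2\,(dZ+[\theta,Z])+u_2^2Z^2. \tag{2}$$
Now take $\Psi=\sum\big((u_i-v_i)e_i+\Delta_if_i\big)$, where, suppressing $y$,
$$\Delta_1=\frac{W(u_1,u_2)-W(v_1,u_2)}{u_1-v_1},\qquad \Delta_2=\frac{W(v_1,u_2)-W(v_1,v_2)}{u_2-v_2}.$$
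This $\Psi$ has degree at most one in $u_2$, and it equals $\delta$ at $\mathbf u=0$. So it defines $\theta$ and, in the odd case, a series $Z$ with $Z_0=z$. In the even case put $Z=y$.

The left side of (2) is $W(\mathbf u,y)$. Comparing coefficients gives
$$d\theta+\theta^2=uE(u^ky),\qquad DZ=u^rq(u^ky)y,\qquad Z^\nu=y.$$
Since $(\chi Z)^n=Z$, the pair $(\theta,\chi Z)$ is a solution. Now apply Lemmas 1 and 3. ∎

## 4. Quasi-isomorphisms and changes of coordinates

Let $W$ and $W'$ be potentials. Call a pair of series in $B(W')$, of degrees $-1$ and $m$, *standard* if it has the form $(\theta,b\chi Z)$, where:

- $\theta$ is a series of vectors divisible by $u$;
- $b\in V[[u^ky]]$ is a unit;
- $Z=y$ in the even case, and $Z$ is a series of vectors with $Z_0=z$ in the odd case.

For a standard pair $(\theta,X)$ we have
$$X^n=\lambda Z,\qquad \lambda=\mathrm N(b)\,(Z^\nu/y)^{(n-1)/\nu}\in P[[u]]. \tag{3}$$
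So the errors in (1) have the form
$$d\theta+\theta^2-\mathsf E(X)=\mathcal E,\qquad DX-\mathsf Q(X)=b\chi\,\mathcal F,$$
where $\mathcal E$ and $\mathcal F$ are series of scalars. In the even case $\mathcal F=0$.

**Lemma 5.** *Let $(\theta,X)$ be a solution for $W$ in $B(W')$ with $[X_0]\in\kappa^\times x$. Then it is homotopic to a standard solution.*

*Proof.* By (H) we may assume that $X_0=b_0\chi z$ with $b_0\in V^\times$. Suppose that $(\theta,X)$ agrees modulo $u^i$, $i\ge1$, with a standard pair $(\hat\theta,\hat X)$. The errors of that pair vanish modulo $u^i$, and
$$\mathcal E_i=d(\hat\theta_i-\theta_i),\qquad b_0\chi\mathcal F_i=d(\hat X_i-X_i)+[\hat\theta_i-\theta_i,X_0]. \tag{4}$$

By Lemma 3, $\mathcal E_i$ is the boundary of a vector. Subtract this vector from $\hat\theta_i$. Then $\hat\theta_i-\theta_i$ is a cycle of positive odd degree in $B(W')^{(0)}$. In the even case it is a boundary.

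In the odd case, its class is zero or $\gamma z^j$, with $\gamma\in\kappa$ and $j>0$ odd. The second equation of (4) then gives $[\mathcal F_i]=(\gamma+\sigma\gamma)z^{j+1}$. As $\mathcal F_i$ is a scalar, $\gamma+\sigma\gamma\in\kappa_0$. Hence $\sigma^2\gamma=\gamma$, and so $\gamma\in\kappa_0$ because $n$ is odd. The class is therefore represented by a vector, which we also subtract from $\hat\theta_i$.

In either case (H) now lets us assume that $\theta_i=\hat\theta_i$. By (4), $\mathcal F_i$ is a boundary. In the odd case, subtract from $Z_i$ a vector with this boundary. Then $\hat X_i-X_i$ is a cycle. Its class is zero or $\bar\mu y^jx$, with $\mu\in V$ and $kj=i$. Subtract $\mu(u^ky)^j$ from $b$, and use (H) to arrange that $X_i=\hat X_i$.

The two pairs now agree modulo $u^{i+1}$. All corrections were divisible by $u^i$, so the process converges. ∎

A *change of coordinates* is a continuous graded $R$-algebra endomorphism $\phi$ of $P$ with
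$$\phi(u_i)=\sum_j a_{ij}u_j,\qquad\phi(y)=\rho y,$$
where $(a_{ij})$ is an invertible matrix of homogeneous elements and $\rho\in P_0^\times$. It is an automorphism, since it induces one on the $y$-adic associated graded ring.

**Theorem 6.** *The $V$-DGAs $C(W)$ and $C(W')$ are quasi-isomorphic if and only if $\phi(W)=W'$ for some change of coordinates $\phi$.*

*Proof.* Suppose that $\phi(W)=W'$. Apply $\phi$ to the coefficients of $\delta$. After a linear change of the $e_i$ and the dual change of the $f_i$, the result has the form $\sum(W_i''f_i-v_ie_i)$, with $\sum v_iW_i''=W'$. If $\nu=1$, this is $\delta'$. If $\nu=2$, then
$$(W_1''-W_1',\;W_2''-W_2')=(hv_2,\,-hv_1)$$
for some $h$. The isometry $e_1\mapsto e_1-hf_2$, $e_2\mapsto e_2+hf_1$, $f_i\mapsto f_i$ then carries the result to $\delta'$. Thus $\phi$ extends to an isomorphism $M(W)\cong M(W')$.

The norm $(V\otimes_RP_0)^\times\to P_0^\times$ is surjective. This follows by successive approximation in $y$, since the norm $V^\times\to R^\times$ and the trace $V\to R$ are surjective. Choose $b$ with $\mathrm N(b)=\rho^{(1-n)/\nu}$. Then $\chi\mapsto b\chi$ extends our isomorphism to $B(W)\cong B(W')$. Taking connective covers and using Lemma 4 gives $C(W)\simeq C(W')$.

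Conversely, suppose that $C(W)\simeq C(W')$. By cofibrancy and Lemmas 4 and 5, there is a standard solution $(\theta,X)$ for $W$ in $B(W')$. With $\lambda$ as in (3), put $Y=(\lambda Z)^\nu$. This is $y$ times a unit of $P[[u]]$. In the odd case $D(X^2)=0$, so
$$D(\lambda Z)=D(X^n)=X^{n-1}\mathsf Q(X)=u^rq(u^kY)\,Y .$$
Write $\delta'+\theta+u_2\lambda Z=\sum(\alpha_ie_i+\beta_if_i)$. The $\alpha_i$ and $\beta_i$ are homogeneous elements of $R[\mathbf u,\mathbf v][[y]]$. By (2),
$$\sum\alpha_i\beta_i=W(\mathbf u,Y)-W'(\mathbf v,y). \tag{5}$$

Reduce modulo $y$. The $\beta_i$ have nonnegative degree, so they reduce to their constant terms: $\beta_1\equiv\pi$ and $\beta_2\equiv0$. Equation (5) becomes $\pi\alpha_1\equiv\pi(u_1-v_1)$, so
$$\alpha_1\equiv u_1-v_1\pmod y .$$
In the odd case, degree considerations and the equality $Z_0=z$ give
$$\alpha_2\equiv\mathrm N(b_0)\,u_2-v_2+u_1\,c(u_1,v_1)\pmod y$$
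for some polynomial $c$.

Modulo $y$, the equations $\alpha_i=0$ in the unknowns $\mathbf u$ therefore have a unique solution and an invertible Jacobian. By Hensel's lemma they have a unique homogeneous solution $u_i=U_i(\mathbf v,y)$. At $\mathbf v=0$ this solution is $\mathbf u=0$, so $U_i=\sum a_{ij}v_j$. The determinant of $(a_{ij})$ has degree $0$ and unit constant term, so it is a unit.

Hence $\phi(u_i)=U_i$, $\phi(y)=Y|_{u=U_1}$ defines a change of coordinates. Substituting $\mathbf u=\mathbf U$ in (5) gives $\phi(W)=W'$. ∎

## 5. The arithmetic invariants

### The even case

Let $\mathcal D$ be the category of pairs $(\mathcal O,I)$ with the following properties:

- $\mathcal O$ is a commutative $R$-algebra, complete with respect to the ideal $I$;
- $I$ is generated by a nonzerodivisor;
- $\mathcal O/I=R/\pi$ as $R$-algebras.

Morphisms are $R$-algebra maps carrying $I$ into $I'$.

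The ring $\mathcal O_E=R[[t]]/(E)$, with $I=(t)$, is an object of $\mathcal D$. Indeed, $E(0)=\pi$ is a nonzerodivisor, so $\mathcal O_E$ is complete with associated graded ring $\kappa_0[t]$. Every object has this form: choose a generator $t$ of $I$, expand $\pi\in I$ as a series in $t$, and compare associated graded rings.

In setting (II), the objects of $\mathcal D$ are the complete discrete valuation rings with residue field identified with $\kappa_0$ [Se, II.4–5].

**Lemma 7.** *Let $\phi$ be a continuous graded $R$-algebra endomorphism of $P$ with $\phi(u)=au$, $a\in P_0^\times$, and $\phi(W)=W'$. Then $\phi$ induces a morphism $\mathcal O_E\to\mathcal O_{E'}$, and every morphism arises in this way. It is an isomorphism if and only if $\phi$ is a change of coordinates.*

*Proof.* We have $P_0=R[[t]]$ and $a\,\phi(E)=E'$, which gives the morphism.

Conversely, lift a morphism to a substitution $t\mapsto\mu t$ with $\mu\in R[[t]]$. Then $E(\mu t)=hE'$ with $h(0)=1$. Take $a=h^{-1}$ and $\phi(y)=\mu a^{-k}y$.

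Both conditions in the last sentence of the lemma say that $\phi(t)/t$ is a unit. ∎

### The odd case

Put
$$G=w^2+tq(t)w+tE(t),\qquad\Sigma_W=R[[t,w]]/(G),\qquad I=(t,w).$$
The ring $\Sigma_W$ is free over $R[[t]]$ on $1,w$. We have $I/I^2=Rw\oplus\kappa_0t$ and $I^2\subset(t)$. So the ideal $(t)$ is determined by the pair $(\Sigma_W,I)$: it is the preimage of the $\pi$-torsion in $I/I^2$.

**Lemma 8.** *Two potentials $W,W'$ differ by a change of coordinates if and only if $(\Sigma_W,I)\cong(\Sigma_{W'},I)$ over $R$.*

*Proof.* Map $R[[t,w]]$ to $P_0$ by $t=u^\ell y$ and $w=u^{r-1}u_2y$. Then
$$G=u^{\ell-1}yW,\qquad\text{so}\qquad uG=tW.$$
We claim that $\Sigma_W\to(P/W)_0$ is an isomorphism.

Give $u^iu_2^jy^l$ weight $2l-j$. In degree $-2s$ this weight lies between $(l-s)/r$ and $2l$, so $P$ is complete for the weight filtration in each degree. The initial form of $W$ is the nonzerodivisor $\pi u+yu_2^2$. Hence $\operatorname{gr}(P/W)$ is free over $R$ on the monomials not divisible by $yu_2^2$. Those of degree $0$ are the $t^l$ and $t^lw$. This proves the claim.

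The ideal $I$ is the kernel of the constant term map, so changes of coordinates preserve $(\Sigma_W,I)$.

Conversely, let $\psi\colon(\Sigma_W,I)\to(\Sigma_{W'},I)$ be an isomorphism. It preserves $(t)$, and $I/(t)=Rw$. So it lifts to an automorphism of $R[[t,w]]$ of the form
$$t\mapsto\mu t,\qquad w\mapsto\lambda w+\gamma t,$$
with $\mu$ and $\lambda$ units. This automorphism sends $G$ to $\varepsilon G'$ for a unit $\varepsilon$. Put $a=\mu/\varepsilon$, and define a change of coordinates by
$$\phi(u)=au,\qquad\phi(u_2)=a^r\mu^{-1}(\lambda u_2+\gamma u^r),\qquad\phi(y)=\mu a^{-\ell}y .$$
Then $\phi(t)=\mu t$ and $\phi(w)=\lambda w+\gamma t$. Therefore
$$\mu t\,\phi(W)=au\,\varepsilon G'=\mu t\,W',$$
and so $\phi(W)=W'$. ∎

Now assume setting (II) with $p$ odd. Completing the square in $G$ replaces $(E,q)$ by $(E-tq^2/4,\,0)$. So it is enough to consider potentials with $q=0$. To such a potential attach
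$$F=\operatorname{Frac}\mathcal O_E,\qquad L=F(\sqrt t).$$
Every ramified quadratic extension of a local field with residue field $\kappa_0$ arises in this way. Two uniformizers give the same extension if and only if their ratio is a square.

**Lemma 9.** *For $q=q'=0$, we have $(\Sigma_W,I)\cong(\Sigma_{W'},I)$ over $R$ if and only if $(F\subset L)\cong(F'\subset L')$ over $R$.*

*Proof.* An isomorphism of extensions gives a substitution $t\mapsto\beta^2t$, with $\beta\in R[[t]]^\times$, such that $E(\beta^2t)=hE'$ and $h(0)=1$. Extend it by $w\mapsto\beta\sqrt h\,w$.

Conversely, let $\psi$ be an isomorphism of pairs $(\Sigma,I)$. It preserves the filtration
$$\Sigma\supset I\supset(t)\supset tI\supset(t^2)\supset\cdots,$$
whose quotients are free of rank one over $R$. Let $j_2$ be the involution $w\mapsto-w$ of $\Sigma_{W'}$. Let $j_1$ be the corresponding involution of $\Sigma_W$, transported by $\psi$. Both act by $(-1)^i$ on the $i$-th quotient.

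So $j_2j_1$ lies in the pro-$p$ group of automorphisms acting trivially on the quotients. It has a square root $s$ in the closed subgroup that it generates. Conjugation by $j_1$ inverts this subgroup, so $sj_1s^{-1}=s^2j_1=j_2$.

Replacing $\psi$ by $s\psi$, we may assume that $\psi$ commutes with $w\mapsto-w$. Then $\psi(t)=\mu t$ and $\psi(w)=\lambda w$ with $\mu,\lambda\in R[[t]]^\times$, and
$$\mu\,E(\mu t)=\lambda^2E'(t).$$
Comparing constant terms gives $\mu(0)=\lambda(0)^2$, so $\mu$ is a square. Thus $t\mapsto\mu t$ induces an isomorphism of the extensions. ∎

## 6. Proof of Theorem A and the Corollary

Work in setting (II). Lemma 2, Theorem 6 and Lemmas 7–9 classify $V$-DGAs with homology $\kappa[x;\sigma]$ by the objects in Theorem A, taken up to isomorphism over $R$. It remains to remove $V$ and to invert $x$.

**From $\mathbb Z$ to $\mathbb Z_p$.** Extension and restriction of scalars along $\mathbb Z\to\mathbb Z_p$ preserve quasi-isomorphisms. The unit and counit are quasi-isomorphisms when the homology is killed by $p$. So for such DGAs, the homotopy categories over $\mathbb Z$ and over $\mathbb Z_p$ agree.

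**From $\mathbb Z_p$ to $V$.** The $\mathbb Z_p$-algebra $V$ is finite étale, so $\Omega=\ker(V\otimes_{\mathbb Z_p}V\to V)$ is a projective bimodule. The Postnikov tower of a connective DG $\mathbb Z_p$-algebra $A$ consists of square-zero extensions ([DS1], [Lu, §7.4.1]).

For $j\ge1$, the obstruction to lifting a map $V\to\tau_{\le j-1}A$ to $\tau_{\le j}A$ lies in $\operatorname{Ext}^{j+1}(\Omega,H_jA)=0$. The space of lifts is $\operatorname{Map}(\Omega,H_jA[j])$, which is $(j-1)$-connected. Hence every identification $\kappa\cong H_0A$ lifts to a derived map $V\to A$, uniquely up to homotopy.

These derived maps can be made strict. If $\tilde V\to V$ is a cofibrant replacement, the categories of DG $\mathbb Z_p$-algebras under $\tilde V$ and under $V$ are Quillen equivalent, because both algebras are flat over $\mathbb Z_p$ (relative left properness [BCL, §2]).

We can also make $R$ central. For a DG $\mathbb Z_p$-algebra $A$ under $V$, the centralizer of $R$ is a $V$-DGA. It is a natural direct summand of the complex $A$, cut out by the separability idempotent of $R$. Its inclusion is a quasi-isomorphism when $R$ is central in $H_*A$.

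Thus our $V$-DGAs correspond to DGAs $A$ with homology isomorphic to $\kappa[x;\sigma]$, together with an identification $\kappa\cong H_0A$. Every identification is allowed, because $\operatorname{Aut}\kappa$ is abelian.

Changing the identification acts on the coefficients of the potential through the surjection $\operatorname{Aut}\kappa\to\operatorname{Aut}\kappa_0=\operatorname{Aut}R$. On the other side, any isomorphism between objects in Theorem A is semilinear for an automorphism of $R$, by uniqueness of the Witt vector structure on a complete local ring. Passing to orbits proves Theorem A for $\kappa[x;\sigma]$.

**Inverting $x$.** The nonzero homogeneous elements of $\kappa[x;\sigma]$ form an Ore set. Derived localization at an Ore set localizes homology ([Lu, §7.2.3], [BCL]). So localization and the connective cover are mutually inverse on quasi-isomorphism classes of DGAs with homology $\kappa[x;\sigma]$ and $\kappa[x^{\pm1};\sigma]$. This completes the proof of Theorem A. ∎

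*Proof of the Corollary.* Part 1 follows from [DGI, Prop. 6.1].

For part 2, use Hasse's classification [Re, §§14, 31]. A central division algebra over a local field $F$ is determined by its residue field $\kappa$ and the generator $\sigma$ of $\operatorname{Gal}(\kappa/\kappa_F)$ induced by conjugation with a uniformizer. Every such pair occurs, and the maximal order has associated graded ring $\kappa[x;\sigma]$. These are exactly the data in Theorem A(1).

For part 3, an enhancement is quasi-equivalent to the category of perfect modules over the endomorphism DGA of a simple object. This DGA has homology $\mathbb F_p[x^{\pm1}]$. It is well defined up to quasi-isomorphism, since all simple objects are shifts of one another. Conversely, homology identifies the perfect derived category of any such DGA with the given semisimple category, whose triangulation is determined by its shift. ∎

**Example.** By [DS3], the stable module category of $\mathbb Z/p^2$ is modelled by
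$$\mathbb Z\langle\epsilon,x^{\pm1}\rangle/(\epsilon^2,\ \epsilon x+x\epsilon-x^2),\qquad d\epsilon=p,\quad dx=0,\quad|\epsilon|=|x|=1 .$$
Here $(u\epsilon,x)$ is a solution with $E=p$ and $q=1$. For odd $p$, its invariant is therefore $\mathbb Q_p\subset\mathbb Q_p(\sqrt p)$. The formal DGA has invariant $\mathbb F_p((t))\subset\mathbb F_p((\sqrt t))$.

## 7. Morphisms

**Theorem 10.** *In setting (I), let $m=2k>0$. The homotopy category of DG $R$-algebras with homology $(R/\pi)[x]$, $|x|=m$, is equivalent to $\mathcal D$.*

Theorem B is the case $(R,\pi)=(\mathbb Z_p,p)$. The case $(\prod_{p\mid N}\mathbb Z_p,\,N)$ describes DGAs with homology $(\mathbb Z/N)[x]$.

*Proof.* Here $y=x$. Write $e=e_1$ and $f=f_1$.

**Step 1: the invariant of a map.** Let $g\colon C(W)\to M(W')$ be given by a solution $(\theta,X)$. Every odd element of $M(W')$ is a vector, so $\Psi=\delta'+\theta$ has the form $\alpha e+\beta f$.

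Write $X=\xi_1ef+\xi_2fe$. The equation $[\Psi,X]=0$ gives $\alpha(\xi_1-\xi_2)=0$. Since $\alpha\equiv-v \pmod u$, it is a nonzerodivisor. So $X$ is a series of scalars, divisible by $y$, and
$$\alpha\beta=uE(u^kX)-vE'(v^ky).$$
As in Theorem 6, $\alpha\equiv u-v\pmod y$, and $\alpha$ has a unique root $u=U$, which is a unit multiple of $v$. The substitution $u\mapsto U$, $y\mapsto X(U)$ takes $W$ to $W'$. By Lemma 7 it induces a morphism
$$\Phi(g)\colon\mathcal O_E\to\mathcal O':=\mathcal O_{E'} .$$

To compute $\Phi(g)$, we may *specialize* by $v\mapsto1$, $y\mapsto t$ into the $t$-adic completion $\mathcal O'\langle u\rangle$ of $\mathcal O'[u]$. Put $T=u^kX$. After specialization,
$$\alpha\beta=uE(T),\qquad\alpha\equiv u-1\pmod t,\qquad\Phi(g)(t)=T(U).$$

**Step 2: homotopy invariance.** Let $h$ be a homotopy from $g$ to $\tilde g$, and mark the data of $\tilde g$ with tildes. Put
$$S=1-h(\theta)=S_1ef+S_2fe,\qquad\eta=h(X)=\eta_1e+\eta_2f .$$
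Write $E[a,b]$ for the divided difference series $(E(a)-E(b))/(a-b)$. Applying $g-\tilde g=dh+hd$ to $\theta$ and $X$ gives
$$\Psi S-S\tilde\Psi=u^{k+1}E[T,\tilde T]\,\eta,\qquad(X-\tilde X)S=\Psi\eta+\eta\tilde\Psi .$$
Take the coefficient of $e$ in the first equation and of $ef$ in the second:
$$\alpha S_2-S_1\tilde\alpha=u^{k+1}E[T,\tilde T]\,\eta_1,\qquad(X-\tilde X)S_1=\alpha\eta_2+\eta_1\tilde\beta. \tag{6}$$
For degree reasons, $S_1\equiv1$ and $\eta_1\equiv0$ modulo $y$.

Now specialize, and put
$$\tau=T(U),\qquad a_1=\tilde T-\tau,\qquad a_2=uE[\tau,\tilde T],\qquad\lambda=-U^k\eta_1(U)/S_1(U)\in t\mathcal O'.$$
Since $E(\tau)=0$, we have $\tilde\alpha\tilde\beta=a_1a_2$. By (6), both $\tilde\alpha-\lambda a_2$ and $a_1-\lambda\tilde\beta$ vanish at $u=U$. The first is congruent to $u-1$ modulo $t$, so it is a unit multiple of the nonzerodivisor $u-U$. Hence
$$a_1-\lambda\tilde\beta=(\tilde\alpha-\lambda a_2)\,c$$
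for some $c\in\mathcal O'\langle u\rangle$. But
$$\tilde\alpha\,(a_1-\lambda\tilde\beta)=a_1(\tilde\alpha-\lambda a_2).$$
Cancelling gives $a_1=\tilde\alpha c$. Evaluating at $\tilde U$ yields $\tilde T(\tilde U)=\tau$, which says that $\Phi(\tilde g)=\Phi(g)$.

**Step 3: injectivity.** Suppose that $\Phi(g)=\Phi(\tilde g)$. Order the generators by degree. By (H) and Step 2, it suffices to prove the following: if $g$ and $\tilde g$ agree in degrees below that of a generator, then their difference on that generator is a boundary.

The difference is a cycle. So the only case to consider is a generator $X_i$ whose degree is $2kj$ for some $j$. Then $X-\tilde X$ is $u^i$ times a series of degree $2kj$. Therefore
$$X-\tilde X\equiv\mu u^iy^j\pmod{y^{j+1}}$$
for some $\mu\in R$, and $[X_i-\tilde X_i]=\bar\mu y^j$.

The maps also agree on $\theta_1,\dots,\theta_{kj}$. So $\alpha-\tilde\alpha$ is $u^{kj+1}$ times a series of degree $2kj$, and it is divisible by $y^j$. After specialization, $U\equiv\tilde U\pmod{t^j}$. Since $\tilde T$ is divisible by $t$,
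$$0=T(U)-\tilde T(\tilde U)\equiv\mu t^j\pmod{t^{j+1}} .$$
As $\operatorname{gr}\mathcal O'=(R/\pi)[t]$, we get $\bar\mu=0$, as required.

**Step 4: surjectivity and composition.** Lift a morphism $\psi\colon\mathcal O_E\to\mathcal O_{E'}$ to $\phi$ as in Lemma 7, with $\phi(v)=av$. Extend $\phi$ to a DGA map
$$M(\phi)\colon M(W)\to M(W'),\qquad e\mapsto a^{-1}e,\quad f\mapsto af .$$
For $g=M(\phi)\iota$ we have $\alpha=a^{-1}(u-av)$ and $X=\phi(y)$. Hence $\Phi(g)=\psi$.

By Steps 2 and 3, $\psi\mapsto[M(\phi)]$ is therefore a well-defined bijection from $\operatorname{Hom}_{\mathcal D}(\mathcal O_E,\mathcal O_{E'})$ to the set of maps $M(W)\to M(W')$ in the homotopy category. It respects identities and composition because $\phi\mapsto M(\phi)$ does. Essential surjectivity follows from Lemmas 2 and 4. ∎

## 8. Postnikov sections and topological equivalence

In this section $V=R=\mathbb Z_p$, and $e$ again denotes the ramification index.

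**Lemma 11.** *Let $A$ have homology $\mathbb F_p[x]$, and suppose that $\tau_{\le2kj}A\simeq\tau_{\le2kj}C(W)$ with $j\ge1$. Then $A\simeq C(W')$ for a potential with $E'\equiv E\pmod{t^{j+1}}$ and $q'\equiv q\pmod{t^j}$.*

*Proof.* Take $A$ to be nonnegatively graded, and represent the equivalence by a map $C(W)\to\tau_{\le2kj}A$. This map lifts to $A$ on the generators of degree at most $2kj+1$.

Continue as in Lemma 2, with the generators ordered by degree. Since $\sigma=1$, each obstruction is removed just by changing one coefficient of $E$ or $q$. The coefficient of $t^i$ in $E$, and that of $t^{i-1}$ in $q$, first occur in the differentials of generators of degree $2ki+1$. So only those with $i>j$ are changed. ∎

Suppose that $m$ is even or $p$ is odd, and let $A$ have local field $F$ with $e=v_F(p)<\infty$. We may present $A$ by a potential with
$$q=0,\qquad E=p-c(t)\,t^e,\qquad c(0)\in\mathbb Z_p^\times .$$
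Then $C(W)$ agrees with the formal model in degrees at most $2ke$, so $\tau_{\le2ke-1}A$ is formal. The section $\tau_{\le2ke}A$ is not formal, since otherwise Lemma 11 would give $v_F(p)>e$.

For $m=2k$, the $l$-th member of the sequence in [BL] has its first non-formal Postnikov section in degree $2kl$. That sequence thus contains exactly one DGA for each value of $e$. There are several fields with $e=2$, so the sequence does not exhaust the non-formal examples. This answers the question of Bayındır and Land negatively.

*Proof of Theorem C.* If $e=\infty$, then $A$ is formal. So assume $e<\infty$, and use the presentation above.

Suppose that $ke\ge p-1$. Then $\tau_{\le2p-4}A$ is formal. For even $m$, apply [BL, Thm. A(2)]: a DGA with homology $\mathbb F_p[x]$, with $|x|>0$ even, is topologically formal if its $(2p-4)$-th Postnikov section is.

For odd $m$, let $M^{\mathrm{ev}}\subset M(W)$ be the sub-DGA generated by $\mathbb Z_p[v][[y]]$, $e_1$ and $f_1$. It is the model for a generator of degree $2m$, with the same $E$ and $k$. By the even case, there is a map of ring spectra $\mathbb F_p\to M^{\mathrm{ev}}$.

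The cycle $z=e_2+yf_2$ graded-commutes with $M^{\mathrm{ev}}$. Let $\mathbb S[x]$ be the free associative ring spectrum on $S^m$. Sending $x$ to $z$, we obtain maps of ring spectra
$$\mathbb F_p[x]=\mathbb F_p\otimes_{\mathbb S}\mathbb S[x]\longrightarrow M^{\mathrm{ev}}\otimes_{\mathbb S}\mathbb S[x]=M^{\mathrm{ev}}\otimes_{\mathbb Z}\mathbb Z[x]\longrightarrow M(W).$$
The composite is an isomorphism on homotopy groups.

Now suppose that $ke\le p-2$, and let $A'$ be topologically equivalent to $A$. Since $\tau_{\le2p-4}\mathbb S_{(p)}=\mathbb Z_{(p)}$, the DGA map $\mathbb Z\otimes_{\mathbb S}A\to A$ is an equivalence through degree $2p-4$. The same holds for $A'$. Hence $\tau_{\le2ke}A\simeq\tau_{\le2ke}A'$ as DGAs.

By Lemma 11, after completing the square if $m$ is odd, $A'$ has a potential with $q'=0$ and $E'\equiv E\pmod{t^{e+1}}$. In both $\mathcal O_E$ and $\mathcal O_{E'}$, the element $p$ is therefore $c(0)t^e$ times a unit congruent to $1$. Because $p\nmid2e$, we can multiply $t$ by the square of a unit to obtain $p=c(0)t^e$ in both rings. The two rings are then isomorphic, compatibly with the square classes of their uniformizers. By Theorem A, $A\simeq A'$. ∎

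## References

- [B] H. Ö. Bayındır, *DGAs with polynomial homology*, Adv. Math. 389 (2021); arXiv:1911.01089.
- [BL] H. Ö. Bayındır and M. Land, *Towards the classification of DGAs with polynomial homology*, arXiv:2509.14015.
- [BCL] C. Braun, J. Chuang and A. Lazarev, *Derived localisation of algebras and modules*, Adv. Math. 328 (2018).
- [DS1] D. Dugger and B. Shipley, *Postnikov extensions of ring spectra*, Algebr. Geom. Topol. 6 (2006).
- [DS2] D. Dugger and B. Shipley, *Topological equivalences for differential graded algebras*, Adv. Math. 212 (2007).
- [DS3] D. Dugger and B. Shipley, *A curious example of triangulated-equivalent model categories which are not Quillen equivalent*, Algebr. Geom. Topol. 9 (2009).
- [DGI] W. G. Dwyer, J. P. C. Greenlees and S. B. Iyengar, *DG algebras with exterior homology*, Bull. London Math. Soc. 45 (2013), 1235–1245.
- [Dy] T. Dyckerhoff, *Compact generators in categories of matrix factorizations*, Duke Math. J. 159 (2011).
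- [Ef] A. I. Efimov, *Homological mirror symmetry for curves of higher genus*, Adv. Math. 230 (2012).
- [La] A. Lazarev, *Hochschild cohomology and moduli spaces of strongly homotopy associative algebras*, Homology Homotopy Appl. 5 (2003), 73–100.
- [LV] J.-L. Loday and B. Vallette, *Algebraic Operads*, Springer, 2012.
- [Lu] J. Lurie, *Higher Algebra*, 2017.
- [Re] I. Reiner, *Maximal Orders*, Academic Press, 1975.
- [Sc] M. Schlichting, *A note on K-theory and triangulated categories*, Invent. Math. 150 (2002).
- [Se] J.-P. Serre, *Local Fields*, Springer, 1979.
- [Tu] J. Tu, *Matrix factorizations via Koszul duality*, Compos. Math. 150 (2014).
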